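\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}

\begin{document}

\title{Open quantum dots: an elementary derivation of the
resonance expansion and the golden rule}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Duclos, Exner and Meller showed that a weak magnetic field or
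a deformation of the well turns the embedded eigenvalues of the N\"ockel
model into resonances, with a convergent expansion and a Fermi golden
rule. We give an elementary proof of their theorem. All the spectral and
scattering information comes from one Volterra equation, and the only
estimate on the perturbation is the Schwarz inequality. The argument
needs less decay of the potentials, and shows that the magnetic and
potential contributions to the width add without interference in the
second order. We also shorten the proof of their criterion for bound
states in strong fields.
\end{abstract}


\section{Introduction}

An electron in a quantum wire can stay localized at an energy at which
the wire conducts, provided a symmetry decouples it from the propagating
modes. When the symmetry is slightly broken, one expects the state to
acquire a long but finite lifetime. A convenient setting for this effect
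was proposed by N\"ockel \cite{No}. It is a straight channel with a well
depending on the longitudinal variable only, so that each level of the
well is repeated in every transverse mode.

The perturbation theory of this model is due to Duclos, Exner and Meller.
Their main result \cite[Theorem~3.2]{DEM} gives a convergent series for
the resonance which arises from a simple embedded eigenvalue, its first
two terms, and the golden rule for the width. The proof uses complex
scaling along the wire and has four ingredients. The first is an operator
bound on the magnetic perturbation, derived in an appendix. The second is
the Aguilar--Combes description of the scaled spectrum \cite{AC},
supplemented by a result of Jensen \cite{Je} on the resonances of the
well itself. The third is Kato's perturbation theory \cite{Ka}. The last
is stationary scattering theory, including the absence of positive
eigenvalues, which serves to return to the real axis. The later review
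\cite[Sec.~4]{Ex} follows the same route. A related three-dimensional
problem was treated in \cite{ABBFR}, again by means of the theories of
Aguilar--Combes and Kato; there the Jost solutions of the unscaled
operator are used to express the imaginary part of its resolvent.

The purpose of this paper is to show that one can do without these four
ingredients. We keep the scaling, which defines the resonances, and the
transverse-mode decomposition. The main step is to write the Green
function of the \emph{scaled} longitudinal operator in terms of Jost
solutions. This formula remains valid at scaling angle zero, and its
denominator does not depend on the angle. It therefore isolates the
eigenvalue, continues the eigenfunction, and provides the boundary values
of the resolvent, all at once. The perturbation is regarded as a
quadratic form, which makes its estimate immediate. The resonance is then
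the root of a scalar equation, and the golden rule is the conservation of
current. Beyond elementary complex analysis and operator theory we use
only the Lax--Milgram lemma.

The individual devices are known, and what we offer is their combination.
The Volterra equation is the usual one of one-dimensional scattering
\cite{DT}. Jost functions have been computed along rotated rays, with a
result independent of the angle, in \cite{RSA,SR}. Quadratic forms were
brought into complex scaling by Simon \cite{Si}. The reduction to a
scalar equation is that of Schur, Feshbach and Liv\v{s}ic, see
\cite{Ho,DSS}, and a boundary pairing was used to derive a golden rule on
graphs in \cite{LZ}.

The model is described in Section~2 and the theorem is proved in
Section~3. Three misprints in the formulae of \cite{DEM} have to be
corrected; they are listed in Remarks~\ref{rem}. For completeness, in
Section~4 we give a short proof of the other theorem of \cite{DEM}, which
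concerns bound states in a field of arbitrary strength.


\section{Description of the model}

Let $\Omega:=\R\times S$, where $S=(-a,a)$ or $S=\R$. In $L^2(\Omega)$ we
consider
\begin{equation}\label{H}
H(B,\lambda):=(-i\partial_x-By)^2+V(x)-\partial_y^2+W(y)+\lambda U(x,y)
\end{equation}
with real $B,\lambda$ and real potentials. The Dirichlet condition is
imposed if $S$ is bounded. Fix $\alpha\in(0,\pi/4]$ and let
$\MM:=\{\pm re^{it}:\,r>0,\ |t|<\alpha\}$ be the region swept out by the
rotated $x$-axis. We assume that
\begin{description}
\item{\em (i)} $W$ is locally integrable and $W(y)\ge cy^2$ with
$c\ge0$, where $c>0$ if $S=\R$;
\item{\em (ii)} $V$ extends holomorphically to $\MM$, and
$|V(z)|\le C(1+|z|)^{-1-\delta}$ there for some $\delta>0$;
\item{\em (iii)} each $U(\cdot,y)$ extends holomorphically to $\MM$, and
the extension is bounded on $\MM\times S$.
\end{description}
This covers the setting of \cite{DEM}, where both $V$ and $U$ are
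required to be $\OO(|z|^{-2-\delta})$. The conditions $V\ne0$ and
$\int V\le0$ imposed there only ensure that the well has a bound state.

By {\em (i)} the operator $h^W:=-\partial_y^2+W$ has a real orthonormal
basis of eigenfunctions $\chi_l$, with eigenvalues $\nu_l\to\infty$. Let
$\mu<0$ be an eigenvalue of $h^V:=-\partial_x^2+V$. It is isolated and
simple, and we denote by $\phi$ a real normalized eigenfunction. We study
the eigenvalue
\[
e_0:=\mu+\nu_j>\nu_1
\]
of $H(0,0)$ under the assumption that it is not a threshold and is
simple, that is,
\begin{equation}\label{simple}
\text{for } l\ne j,\quad e_0-\nu_l \text{ is neither zero nor an
eigenvalue of } h^V.
\end{equation}
The modes are coupled through
\[
m^{(r)}_{jl}:=\int_S y^r\chi_j\chi_l\,dy\quad(r=1,2),\qquad
U_{jl}(x):=\int_S U(x,y)\chi_j\chi_l\,dy .
\]

The form domain $\QQ$ of (\ref{H}) consists of those
$\psi=\sum_l\psi_l\otimes\chi_l$ in $H^1_0(\Omega)$ for which
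\[
\|\psi\|_\QQ^2:=\|\nabla\psi\|^2+\|(W+1)^{1/2}\psi\|^2
=\sum_l\big(\|\psi_l'\|^2+(\nu_l+1)\|\psi_l\|^2\big)
\]
is finite. For either choice of $S$, assumption {\em (i)} gives
\begin{equation}\label{y}
\|y\psi\|\le C\|(W+1)^{1/2}\psi\|\le C\|\psi\|_\QQ .
\end{equation}
We write $\langle f,g\rangle:=\int fg$ for the \emph{bilinear} pairing
and $(f,g):=\langle\bar f,g\rangle$ for the scalar product. The pairing
embeds $L^2(\Omega)$ densely in the dual $\QQ'$. Hamiltonians are
understood as bounded maps $\QQ\to\QQ'$; the operator in $L^2(\Omega)$ is
the restriction to the vectors whose image lies in $L^2(\Omega)$.


\section{Resonances}

\subsection{Complex scaling}

The dilation $\psi\mapsto e^{\theta/2}\psi(e^\theta x,y)$ transforms
(\ref{H}) into $H_\theta(B,\lambda)=H_\theta(0)+\UU_\theta$, where
\begin{gather*}
H_\theta(0):=h_\theta+h^W,\qquad
h_\theta:=-e^{-2\theta}\partial_x^2+V(e^\theta x),\\
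\UU_\theta:=2ie^{-\theta}By\,\partial_x+B^2y^2+\lambda U(e^\theta x,y).
\end{gather*}
These expressions make sense in the strip
$\Sigma:=\{\theta:\,0\le\im\theta<\alpha\}$. As in \cite{DEM}, a
resonance is a discrete eigenvalue of $H_\theta(B,\lambda)$ with
$\im\theta>0$. The Schwarz inequality and (\ref{y}) give
\begin{equation}\label{U}
\|\UU_\theta\|_{\QQ\to\QQ'}\le C(|B|+B^2+|\lambda|)
\qquad\text{for }\re\theta=0 .
\end{equation}

Call a function \emph{analytic on} $\Sigma$ if it is continuous there and
holomorphic in the interior. We shall use repeatedly the observation on
which complex scaling rests:
\begin{equation}\label{C}
\text{\em a function analytic on $\Sigma$ and invariant under real shifts
is constant.}
\end{equation}
Indeed, its derivative vanishes in the interior.

Let us solve the equation $h_\theta u=k^2u$ for $\theta\in\Sigma$ and
$k\in K:=\{k\ne0:\,0\le\arg k\le3\pi/4\}$. Put $\kappa:=e^\theta k$ and
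$q(x):=e^{2\theta}V(e^\theta x)$. Then $\im\kappa\ge0$, with equality
only if both $\theta$ and $k$ are real. The functions
$u^\theta_\pm(x):=e^{\pm i\kappa x}\eta_\pm(x)$ are solutions if
\begin{equation}\label{volterra}
\eta_\pm(x)=1+\int_{\pm(t-x)>0}
\frac{e^{2i\kappa|t-x|}-1}{2i\kappa}\,q(t)\eta_\pm(t)\,dt .
\end{equation}
The $r$-th term of the iteration series is bounded by
$(\|q\|_{L^1}/|\kappa|)^r/r!$, so there is a unique bounded solution.
From the series and the derivative of (\ref{volterra}) we see that
$\eta_\pm$ and $\eta_\pm'$ are bounded on $\R$, locally uniformly in
$(\theta,k)$. They are continuous in $(\theta,k)$, and holomorphic in
either parameter in the interior of its range. Moreover, $\eta_\pm\to1$
and $\eta'_\pm\to0$ as $x\to\pm\infty$.

By uniqueness, $u_\pm^{\theta+s}(x)=u_\pm^\theta(e^sx)$ for real $s$.
Hence (\ref{C}) shows that the Wronskian
\[
D(k):=e^{-\theta}\big(u^\theta_+(u^\theta_-)'-(u^\theta_+)'u^\theta_-\big)
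\]
\emph{does not depend on $\theta$}. When $D(k)\ne0$, let $G_\theta(k)$ be
the integral operator with the kernel
\begin{equation}\label{G}
G_\theta(k;x,x'):=\frac{e^\theta\,u^\theta_+(\max\{x,x'\})\,
u^\theta_-(\min\{x,x'\})}{D(k)} .
\end{equation}
The numerator is bounded by $Ce^{-|x-x'|\im\kappa}$, locally uniformly in
$(\theta,k)$.

\begin{proposition}\label{green}
{\rm (a)} If $k\in K$ and $k^2$ is not a negative eigenvalue of $h^V$,
then $D(k)\ne0$.

\noindent{\rm (b)} If $D(k)\ne0$ and $\im\kappa>0$, then
$G_\theta(k)=(h_\theta-k^2)^{-1}$ in $L^2(\R)$.

\noindent{\rm (c)} The functions
$\phi_\theta(x):=e^{\theta/2}\phi(e^\theta x)$, $\theta\in\R$, and their
$x$-derivatives extend analytically to $\Sigma$ and decay exponentially
in $x$, locally uniformly in $\theta$. We have
$h_\theta\phi_\theta=\mu\phi_\theta$ and
$\langle\phi_\theta,\phi_\theta\rangle=1$, and
\[
(h_\theta-E)^{-1}-\frac{\phi_\theta\langle\phi_\theta,\cdot\rangle}{\mu-E}
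\]
is holomorphic near $E=\mu$.
\end{proposition}

\begin{proof}
(a) Take $\theta=0$. If $D(k)=0$, then $u^0_-=\gamma u^0_+$ for some
$\gamma$. For $\im k>0$ this function decays exponentially at both ends,
so $k^2$ is an eigenvalue of $h^V$, necessarily negative. For $k>0$ its
current $\im(\bar uu')$ is constant, yet tends to $-k$ at $-\infty$ and
to $|\gamma|^2k$ at $+\infty$, which is impossible.

(b) The operator $G_\theta(k)$ is bounded by Young's inequality, and it
is a right inverse by variation of constants. Since $h_\theta-k^2$ is
thus onto and is symmetric for $\langle\cdot,\cdot\rangle$, it is also
injective.

(c) Let $k_0:=i|\mu|^{1/2}$. By (b) with $\theta=0$ we have $D(k_0)=0$,
so $u_-^\theta=\gamma u_+^\theta$ at $k=k_0$, and $\gamma$ is independent
of $\theta$ by (\ref{C}). This solution decays exponentially at both ends
together with its derivative, hence $\phi=bu^0_+$ for some $b\ne0$. The
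required extension is $\phi_\theta:=be^{\theta/2}u_+^\theta$, and its
normalization follows from (\ref{C}). The numerator of (\ref{G}) defines
a holomorphic family of bounded operators near $k_0$, and therefore
\[
G_\theta(k)=\frac{\gamma b^{-2}}{D(k)}
\Big(\phi_\theta\langle\phi_\theta,\cdot\rangle+\OO(k-k_0)\Big).
\]
For $\theta=0$ the left side is the resolvent of a self-adjoint operator
near a simple eigenvalue, which forces
$\gamma b^{-2}(\mu-k^2)/D(k)\to1$ as $k\to k_0$. This relation does not
contain $\theta$, so it gives the pole part for every $\theta$.
\end{proof}

Fix now $\theta=i\beta$ with any $\beta\in(0,\alpha)$. We put
$\Phi:=\phi_\theta\otimes\chi_j$, $P:=\Phi\langle\Phi,\cdot\rangle$ and
$R(z):=(H_\theta(0)-z)^{-1}$.

\begin{proposition}\label{free}
In a punctured neighbourhood of $e_0$ the inverse $R(z):\QQ'\to\QQ$
exists and has the norm convergent expansion
\begin{equation}\label{laurent}
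R(z)=\sum_{p\ge0}(z-e_0)^{p-1}S^{(p)},\qquad S^{(0)}=-P .
\end{equation}
\end{proposition}

\begin{proof}
We have $H_\theta(0)=\bigoplus_l(h_\theta+\nu_l)$. Let
$v:=1+\sup_\MM|V|$. Since $\cos2\beta>0$, the summands with
$\nu_l\ge\re z+v$ have resolvents of norm at most one, by the
Lax--Milgram lemma. For $|z-e_0|\le1$ only finitely many summands remain.
Those with $l\ne j$ have $e_0$ in their resolvent set by (\ref{simple})
and Proposition~\ref{green}(a,b), and the one with $l=j$ is described by
Proposition~\ref{green}(c). This proves (\ref{laurent}) in $L^2(\Omega)$.

Furthermore,
$\re(\psi,(H_\theta(0)+v)\psi)\ge\cos2\beta\,\|\psi\|^2_\QQ$, so
$R_v:=R(-v)$ is bounded from $\QQ'$ to $\QQ$. The identity
$R(z)=R_v+(z+v)R_v^2+(z+v)^2R_vR(z)R_v$ then gives the claim.
\end{proof}

\subsection{Perturbation expansion}

Write $\UU:=\UU_\theta$ and $w:=z-e_0$, and let $\hat R=\hat R(z)$ be the
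sum of the terms with $p\ge1$ in (\ref{laurent}). Choose a closed disc
$|w|\le\rho$ inside the neighbourhood of Proposition~\ref{free}, so that
$M:=\sum_{p\ge0}\rho^{p-1}\|S^{(p)}\|$ is finite. In view of (\ref{U}) we
have $M\|\UU\|\le1/3$ for small $B$ and $\lambda$. Then $1+\hat R\,\UU$
and $1+\UU\hat R$ are invertible throughout the disc, and the holomorphic
function
\[
F(z):=\langle\Phi,(1+\UU\hat R)^{-1}\UU\Phi\rangle
=\Tr\big[(1+\UU\hat R)^{-1}\UU P\big]
\]
satisfies $|F|\le\frac32\|\UU\|\|P\|\le\rho/2$. Here and below traces are
taken only of operators of rank at most one, so they are bounded by the
norm.

The projection $P$ commutes with $H_\theta(0)$, and $\hat R$ inverts
$H_\theta(0)-z$ on the range of $1-P$. Split $H_\theta(B,\lambda)-z$ into
blocks with respect to $P$ and $1-P$. The second diagonal block has the
inverse $(1+\hat R\,\UU)^{-1}\hat R$, and its Schur complement is the
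number $F(z)-w$. Gaussian elimination thus yields
\begin{equation}\label{schur}
(H_\theta(B,\lambda)-z)^{-1}=(1+\hat R\,\UU)^{-1}\hat R
+\frac{(1+\hat R\,\UU)^{-1}P\,(1+\UU\hat R)^{-1}}{F(z)-w}.
\end{equation}
By Rouch\'e's theorem the denominator has exactly one zero
$z=e(B,\lambda)$ in the disc, and this zero is simple. The residue of
(\ref{schur}) there has rank one. Hence $e(B,\lambda)$ is an
algebraically simple eigenvalue and the only point of the spectrum in the
disc.

The argument principle and an integration by parts give Lagrange's
formula for the root,
\begin{equation}\label{lagrange}
e(B,\lambda)-e_0=-\oint_{|w|=\rho}\log\Big(1-\frac Fw\Big)\frac{dw}{2\pi i}
=\sum_{r\ge1}\frac1r\oint_{|w|=\rho}\Big(\frac Fw\Big)^r\frac{dw}{2\pi i}.
\end{equation}
To obtain the form used in \cite{DEM}, which is that of
\cite[Sec.~II.2]{Ka}, we only have to collect the powers of $\UU$. Put
$A_p:=-w^{p-1}\UU S^{(p)}$, so that $\sum_p\|A_p\|\le1/3$ on the circle.
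The operator $T:=\sum_{n\ge0}(A_1+A_2+\cdots)^nA_0$ has rank at most one
and trace $F/w$. Consequently, $(F/w)^r=\Tr T^r$ is the sum of
$\Tr(A_{p_1}\cdots A_{p_m})$ over the sequences which contain $r$ zeros
and end with a zero. By cyclicity of the trace, for fixed $m$ this is
$r/m$ times the sum over all sequences with $r$ zeros. The integral
selects those with $\sum p_i=m-1$, and each such sequence does contain a
zero. All the sums converge absolutely, and we arrive at
\begin{equation}\label{series}
e(B,\lambda)=e_0+\sum_{m\ge1}e_m,\qquad
e_m=\frac{(-1)^m}{m}\sum_{p_1+\dots+p_m=m-1}
\Tr\prod_{i=1}^m\UU S^{(p_i)},
\end{equation}
where
\begin{equation}\label{order}
|e_m|\le\rho\,(M\|\UU\|)^m\le\rho\,C^m(|B|+|\lambda|)^m .
\end{equation}

Let us evaluate the first two terms. We have
$e_1=\langle\Phi,\UU\Phi\rangle$. Its part linear in $B$ vanishes because
$\int\phi_\theta\phi_\theta'=0$, and in the rest we may put $\theta=0$ by
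(\ref{C}). Thus
\begin{equation}\label{e1}
e_1=B^2\int_Sy^2\chi_j(y)^2\,dy
+\lambda\int_\Omega U(x,y)\,\phi(x)^2\chi_j(y)^2\,dx\,dy .
\end{equation}
Next, $e_2=-\langle\Phi,\UU S^{(1)}\UU\Phi\rangle$. The mode expansion
converges in $\QQ'$, so that
\begin{gather*}
e_2=-\sum_l\langle f^-_{l,\theta},\mathcal R_{l,\theta}f^+_{l,\theta}\rangle,\\
f^\pm_{l,\theta}:=\pm2iBm^{(1)}_{jl}e^{-\theta}\phi_\theta'
+\big(B^2m^{(2)}_{jl}+\lambda U_{jl}(e^\theta x)\big)\phi_\theta ,
\end{gather*}
where $\mathcal R_{l,\theta}$ is the constant term in the Laurent series
of $(h_\theta-E)^{-1}$ at $E=e_0-\nu_l$.

The functions $f^\pm_{l,\theta}$ decay exponentially, and the kernel
(\ref{G}) is bounded even if $\im\kappa=0$. Hence whenever $D(k)\ne0$,
the double integral
$\langle f^-_{l,\theta},G_\theta(k)f^+_{l,\theta}\rangle$ is analytic on
the whole of $\Sigma$. A change of variables shows that it is invariant
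under real shifts of $\theta$. By (\ref{C}) it equals $(f_l,G_0(k)f_l)$,
where
\[
f_l:=f^+_{l,0}=\overline{f^-_{l,0}}
=2iBm^{(1)}_{jl}\phi'+B^2m^{(2)}_{jl}\phi+\lambda U_{jl}\phi .
\]
For $l\ne j$ we use this at $k=k_l:=\sqrt{e_0-\nu_l}\in K$; if $k_l$ is
real, continuity in $k$ identifies the result with the boundary value of
the resolvent. For $l=j$ we use it near $k_0$ and compare the constant
terms. This gives
\begin{equation}\label{e2}
e_2=-\sum_{l\ge1}(f_l,\mathcal R_lf_l),
\end{equation}
where $\mathcal R_l:=G_0(k_l)=(h^V-e_0+\nu_l-i0)^{-1}$ for $l\ne j$, and
$\mathcal R_j$ is the reduced resolvent of $h^V$ at $\mu$.

It remains to find the imaginary part. For $\nu_l>e_0$ the operator
$\mathcal R_l$ is self-adjoint, so only the finitely many open channels
contribute. Let $k>0$, $f\in L^1(\R)$ and $u:=G_0(k)f$. By (\ref{G}), as
$x\to\pm\infty$ we have
\[
u=a_\pm e^{\pm ikx}+o(1),\quad u'=\pm ika_\pm e^{\pm ikx}+o(1),
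\qquad a_\pm=a_\pm[f]:=\frac{\langle u^0_\mp,f\rangle}{D(k)} .
\]
The equation $-u''+(V-k^2)u=f$ implies $(\im\bar uu')'=\im\bar fu$.
Integrating it we get the golden rule in the form
\begin{equation}\label{flux}
\im(f,G_0(k)f)=k\big(|a_+[f]|^2+|a_-[f]|^2\big).
\end{equation}
Two simplifications are now visible. First, $a_\pm[\phi]=0$, since
Green's formula gives $(k^2-\mu)\langle u^0_\mp,\phi\rangle=0$. Second,
the kernel (\ref{G}) is symmetric, so (\ref{flux}) is the quadratic form
of the real symmetric kernel $\im G_0(k;x,x')$. The contributions of
$\re f$ and $\im f$ therefore add without a cross term.

Finally, we translate the result into the notation of \cite{DEM}. Put
$\tau_k^\pm g:=(2\pi)^{-1/2}\int e^{\mp ikx}g\,dx$ and define on
$L^1(\R)$
\begin{equation}\label{omega}
\omega_k:=1-VG_0(k)=\big[1+V(-\partial_x^2-k^2-i0)^{-1}\big]^{-1}.
\end{equation}
The equality is the resolvent identity for $\im k>0$, and it extends to
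$k>0$ by dominated convergence. Since $\omega_kf=-u''-k^2u$, integration
by parts gives $\sqrt{2\pi}\,\tau^\pm_k\omega_kf=-2ika_\pm[f]$. Thus
(\ref{e2}) and (\ref{flux}) become
\begin{equation}\label{fgr}
\begin{split}
\im e_2&=-\sum_{\nu_l<e_0}\sum_{\sigma=\pm}\frac{\pi}{2k_l}
\big|\tau^\sigma_{k_l}\omega_{k_l}f_l\big|^2\\
&=-\sum_{\nu_l<e_0}\sum_{\sigma=\pm}\frac{\pi}{k_l}
\Big\{2B^2\big|m^{(1)}_{jl}\big|^2
\big|\tau^\sigma_{k_l}\omega_{k_l}\phi'\big|^2
+\frac{\lambda^2}2\big|\tau^\sigma_{k_l}\omega_{k_l}U_{jl}\phi\big|^2\Big\}.
\end{split}
\end{equation}
We have thus proved the theorem of Duclos, Exner and Meller in the
following form.

\begin{theorem}\label{main}
Assume {\rm (i)--(iii)}, let the embedded eigenvalue $e_0=\mu+\nu_j$
satisfy {\rm (\ref{simple})}, and let $0<\beta<\alpha$. There is a disc
centred at $e_0$ in which, for all sufficiently small $B$ and $\lambda$,
the spectrum of $H_{i\beta}(B,\lambda)$ consists of one algebraically
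simple eigenvalue. This resonance is the sum of the convergent series
{\rm (\ref{series})}, whose terms obey {\rm (\ref{order})}. The first two
terms are {\rm (\ref{e1})} and {\rm (\ref{e2})}, and
\[
\im e(B,\lambda)=\im e_2+\OO\big((|B|+|\lambda|)^3\big)
\]
with $\im e_2$ given by the golden rule {\rm (\ref{fgr})}.
\end{theorem}

\begin{remarks}\label{rem}
(a) Our formulae correct three misprints in the arXiv version of
\cite{DEM}. The contour integral defining $S^{(p)}$ there should contain
$(z-e_0)^{-p}$ rather than $(e_0-z)^{-p}$, if $S^{(1)}$ is to be the
reduced resolvent. The minus sign of (3.12) there is missing in (3.13)
and in the first line of (3.16), although it reappears in the next line.
Lastly, (3.14) there defines $\omega$ in the symmetrized form, which is
related to (\ref{omega}) by conjugation with $|V|^{1/2}\sgn V$, whereas
the factorization of $\im(h^V-E-i0)^{-1}$ in which it is used requires
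(\ref{omega}).

(b) The golden rule of \cite{DEM} contains also a term proportional to
$B\lambda$ and a remainder $\OO(B^3)+\OO(B^2\lambda)$. We have seen that
the former cancels in the sum over $\sigma$ and the latter is zero.

(c) The resonance is a pole of the continued resolvent of
$H(B,\lambda)$, by the usual argument. Let $\psi,\tilde\psi$ be finite
linear combinations of the functions $x^ne^{-x^2}\chi_l(y)$. Their
dilations $\psi_\theta,\tilde\psi_\theta$ are analytic on $\Sigma$, and
for each $\theta$ such vectors are dense. For small $B,\lambda$ and large
negative $\re z$, coercivity and (\ref{C}) show that
$\langle\tilde\psi_\theta,(H_\theta(B,\lambda)-z)^{-1}\psi_\theta\rangle$
is constant in $0\le\im\theta\le\beta$. Join one such $z$ to $e_0+i\rho$
by a segment in the open upper half-plane. By the proof of
Proposition~\ref{free}, $R(z)$ exists on the segment, and by (\ref{U}) so
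does the perturbed resolvent for small $B,\lambda$. Hence (\ref{schur})
continues $\langle\tilde\psi,(H(B,\lambda)-z)^{-1}\psi\rangle$ to the
disc, with a pole at $e(B,\lambda)$ for suitable $\psi,\tilde\psi$. In
particular, for small $B,\lambda$ the resonance does not depend on
$\beta$, and $\im e(B,\lambda)\le0$.

(d) For $B=0$ the bound (\ref{y}) is not needed, and on $S=\R$ it is
enough that $0\le W(y)\to\infty$. It is remarked in \cite{DEM} that this
suffices also for $B\ne0$. We make no such claim: for $W(y)=|y|$ the term
$B^2y^2$ is not relatively bounded, either as an operator or as a form,
so neither proof applies.
\end{remarks}


\section{Bound states in a strong magnetic field}

We turn to the second result of \cite{DEM}, in which $B$ is arbitrary and
no analyticity is needed. Let
\[
H_U(B):=(-i\partial_x-By)^2-\partial_y^2+W(y)+U(x,y),
\]
where $W$ satisfies {\em (i)} and
\begin{description}
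\item{\em (iii')} $U$ is real and bounded, and $\sup_y|U(x,y)|\to0$ as
$|x|\to\infty$.
\end{description}
Denote by $\nu(p)$ the lowest eigenvalue of $-\partial_y^2+(p-By)^2+W$.
The function $\sqrt{\nu(p)}$ is Lipschitz by the variational principle
and the triangle inequality. It tends to infinity with $|p|$, because the
potential is at least $cp^2/(c+B^2)$ if $S=\R$, and at least
$(|p|-|B|a)_+^2$ otherwise. Let $p_0$ be any point where $\nu$ attains
its minimum, let $\chi>0$ be the corresponding normalized ground state,
and put $U_{1,1}(x):=\int_SU(x,y)\chi(y)^2\,dy$.

As in \cite{DEM}, and following the idea of \cite{GJ}, we test the form
on a slowly cut-off threshold solution. If the cut-off is real, the cross
term vanishes pointwise, and the Feynman--Hellmann argument of \cite{DEM}
can be omitted.

\begin{theorem}
Assume {\rm (i)} and {\rm (iii')}. If $\int_\R U_{1,1}\,dx<0$, or more
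generally $\limsup_{L\to\infty}\int_{-L}^LU_{1,1}\,dx<0$, then $H_U(B)$
has an eigenvalue below its essential spectrum.
\end{theorem}

\begin{proof}
The Fourier transformation in $x$ shows that $H_U(B)-U\ge\nu(p_0)$. By
(\ref{y}) the form norm of this operator is equivalent to
$\|\cdot\|_\QQ$. Multiplication by $U$ is compact from $\QQ$ to
$L^2(\Omega)$: its restriction to $|x|,|y|<L$ is compact by Rellich's
theorem, and the rest tends to zero in norm by {\em (iii')} and
(\ref{y}). The two resolvents thus differ by a compact operator, and
Weyl's theorem gives $\inf\sigma_{\rm ess}(H_U(B))\ge\nu(p_0)$.

Take a smooth even real function $g$, nonincreasing on $[0,\infty)$,
equal to one on $[0,1]$ and to zero on $[2,\infty)$. Put
$g_L(x):=g(x/L)$ and $\Psi:=e^{ip_0x}g_L(x)\chi(y)$. Since
\[
|(-i\partial_x-By)\Psi|^2=\big((g_L')^2+(p_0-By)^2g_L^2\big)\chi^2,
\]
we obtain
\[
\big(\Psi,(H_U(B)-\nu(p_0))\Psi\big)
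=\frac{\|g'\|^2}{L}+\int_\R g_L^2\,U_{1,1}\,dx .
\]
The last integral is the average of $\int_{-Lt}^{Lt}U_{1,1}\,dx$ with
respect to the probability measure $-(g^2)'(t)\,dt$ on $[1,2]$. The right
side is therefore negative for large $L$, and $H_U(B)$ has spectrum below
$\nu(p_0)$.
\end{proof}

Since $\chi$ is positive, the hypothesis holds for every attractive dot.

\begin{corollary}
Assume {\rm (i)} and {\rm (iii')}. If $U\le0$ and $U$ does not vanish
almost everywhere, then $H_U(B)$ has a discrete eigenvalue for every $B$.
\end{corollary}


\end{document}
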